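\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mF}{\mathbb F}
\newcommand{\mS}{\mathbb S}
\newcommand{\CP}{\mathbb CP}
\newcommand{\cP}{\mathcal P}
\newcommand{\ul}{\underline}
\DeclareMathOperator*{\holim}{holim}

\title{The stable cohomotopy dimension of compact metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the generalized cohomological dimensions of compact metric spaces by reducing the problem to Bousfield classes of infinite loop spaces. Our main result is that stable cohomotopy dimension always equals connective $K$-theory dimension, and we determine all connective spectra with $\pi_0=\mZ$ that define this same dimension. It follows that complex $K$-theory detects the failure of the Vietoris--Begle theorem for generalized cohomology. We also show that an analogous statement at chromatic height $n$ is equivalent to the telescope conjecture, and so is false for $n\geq2$.
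\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generalized cohomology theories have settled several long-standing questions in dimension theory. The best known is Alexandroff's problem, which asked whether the covering dimension $\dim X$ of a compactum equals its integral cohomological dimension $\dim_\mZ X$. Dranishnikov constructed an infinite dimensional compactum with $\dim_\mZ X=3$, using the vanishing of the mod $p$ $K$-theory of $K(\mZ,3)$ \cite{Dr88}. Earlier, Taylor had used $K$-theory to find a cell-like map that is not a shape equivalence \cite{Tay}. Dydak and Walsh later found an infinite dimensional compactum with $\dim_\mZ X=2$ by means of the Sullivan conjecture \cite{DW}.

Following his example, Dranishnikov associated a dimension function to a spectrum $E$ \cite{Dr90}; see also \cite{Miy}. It is given by
$$\dim_EX=\sup\{m : E^m(X,A)\neq0\text{ for some closed }A\subset X\}.$$
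If $E$ is connective with $\pi_0E=\mZ$, then
$$\dim_\mZ X\leq\dim_EX\leq\dim_\mS X\leq\dim X,$$
and $\dim_EX$ is either $\dim_\mZ X$ or infinite. The largest of these functions, $\dim_\mS$, is the stable cohomotopy dimension. The basic problem is to decide which of them coincide. Dranishnikov's example separates $\dim_\mZ$ from $\dim_{ku}$. To our knowledge, the relation between $\dim_{ku}$, $\dim_{MU}$, and $\dim_\mS$ has remained open.

This paper shows that these three functions are equal. There is no stable reason for this. Connective $K$-theory has no periodic information above chromatic height one, and its Bousfield class is far smaller than that of the sphere. The equality holds because a dimension bound for $E$ is an extension property for the \emph{spaces} in the $\Omega$-spectrum of $E$, and these spaces see much more than $E$ does.

To exploit this, we attach to each compactum $X$ of finite cohomological dimension a spectrum $N_X$, such that $\dim_EX$ is finite exactly when $N_X\wedge E\simeq0$. If $N_X$ annihilates $E$, then it annihilates the highly connected spaces of $E$. We apply this observation twice. A $\circ$-product of classes from $\CP^\infty$ takes us from the spaces of $ku$ to $MU$. The spaces of $MU$, whose homology is known from the work of Wilson and the Ravenel--Wilson Hopf ring, then take us from $MU$ to the sphere.

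Several ingredients have precedents. The spectrum $N_X$ is modeled on the theorem of Clausen and Mathew that hypercompletion is smashing in finite cohomological dimension \cite{CM}. Our construction of compacta follows Dranishnikov, Dydak--Walsh, and Levin \cite{Dr01,DW,Lev}. Thom spectra over Wilson spaces were used by Hovey and Ravenel \cite{HR}. Splittings obtained by smashing with a finite even complex appear there and in work of Carrick \cite{Car}.

\subsection{Statement of Theorems}

We begin with the main result.

\begin{thm*}[Theorem \ref{thm:main}]
Let $E$ be a connective spectrum with $\pi_0E\cong\mZ$. Then $\dim_EX=\dim_\mS X$ for every compactum $X$ if and only if $K(1)_*E\neq0$ at every prime. In particular,
$$\dim_\mS X=\dim_{MU}X=\dim_{ku}X$$
for every compactum $X$.
\end{thm*}

This explains the role of $K$-theory in the classical examples. Call a surjection of compacta \emph{acyclic} if its fibers have trivial reduced integral \v Cech cohomology. Cell-like maps are acyclic.

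\begin{thm*}[Theorem \ref{thm:VB}]
Let $f:Y\to X$ be an acyclic map of compacta with $\dim Y<\infty$. If
$$f^*:E^*(X,A)\to E^*(Y,f^{-1}A)$$
is an isomorphism for all closed $A\subset X$ when $E=KU$, then the same is true for every spectrum $E$.
\end{thm*}

The main theorem is an instance of a general criterion, which turns any comparison of dimension functions into a question of homotopy theory.

\begin{thm*}[Theorem \ref{thm:compare}]
Let $E$ and $F$ be connective spectra with $\pi_*E$ countable, and let $m\geq1$. The following are equivalent.
\begin{itemize}
\item[(1)] Every compactum with $\dim_\mZ X\leq m$ and $\dim_EX\leq m$ has $\dim_FX\leq m$.
\item[(2)] Every homology theory for which $K(\mZ,m)$ and $\Omega^\infty\Sigma^mE$ are acyclic vanishes on $F$.
\end{itemize}
\end{thm*}

Finally, we show that height one is exceptional. Let $k(n)$ be connective Morava $K$-theory and $F(n)$ a connective finite complex of type $n$.

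\begin{thm*}[Theorem \ref{thm:tel}]
For every prime and every $n\geq2$, there is a compactum $X$ for which $\dim_\mZ X$, $\dim_{k(n)}X$, and $\dim_{F(n+1)}X$ are finite, while $\dim_{F(n)}X=\infty$.
\end{thm*}

\subsection{Paper structure}

The second section collects the results from homotopy theory that we quote.

The third section reviews generalized cohomological dimension and its relation to extension properties.

The fourth section constructs a spectrum from a compactum and a compactum from a spectrum, and deduces the comparison criterion.

The fifth section studies Thom spectra over Wilson spaces and proves the main theorem.

The sixth section gives examples and treats higher heights.

The seventh section lists some questions that we leave open.

\subsection{Notational conventions}\hfil

\noindent A compactum is a compact metric space, and its cohomology is \v Cech cohomology.

\noindent A spectrum is $c$-connective if its homotopy vanishes in degrees below $c$, and connective if it is $0$-connective.

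\noindent $\ul E_m=\Omega^\infty\Sigma^mE$ is the $m$-th space of $E$, and $\tau_{\leq k}E$ is the Postnikov section.

\noindent For a pointed space $Y$, we abbreviate $E\wedge\Sigma^\infty Y$ to $E\wedge Y$.

\noindent $\langle E\rangle$ is the Bousfield class of $E$.

\noindent $L\in AE(X)$ means that every map from a closed subset of $X$ to $L$ extends over $X$.

\section{Classical results from homotopy theory}\label{sec:classical}

The cup product in complex cobordism is represented by maps
$$\circ:\ul{MU}_i\times\ul{MU}_j\to\ul{MU}_{i+j}.$$
Ravenel and Wilson used these maps to describe the homology of the even spaces of $MU$ as a Hopf ring. We need the following consequence, first proved by Wilson.

\begin{theorem}[\cite{Wil,RW}]\label{thm:wilson}
For $k\geq1$, the integral homology of $\ul{MU}_{2k}$ is free, of finite type, and concentrated in even degrees.
\end{theorem}

Fix a prime $p$. Let $\cP=H^*(BP;\mF_p)$ be the quotient of the Steenrod algebra by the two-sided ideal generated by the Bockstein. It acts on the mod $p$ cohomology of any spectrum with even cells. Its dual is
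$$\Gamma=\mF_p[\xi_1,\xi_2,\ldots],\qquad|\xi_i|=2p^i-2,$$
where at $p=2$ the $\xi_i$ denote the squares of Milnor's generators. The next result comes from J.~Smith's idempotent construction \cite[Appendix C]{Rav92}; see \cite[Section 3]{Car} for this form.

\begin{theorem}[Smith]\label{thm:smith}
For every finite sub-Hopf algebra of $\cP$, there is a nontrivial finite $p$-local spectrum $C$ with only even cells such that $H^*(C;\mF_p)$ is free over that subalgebra.
\end{theorem}

We also use the structure theorem for relative Hopf modules.

\begin{theorem}[\cite{Tak,MW}]\label{thm:tak}
Let $\Lambda\subset\Gamma$ be a graded subalgebra with $\Delta\Lambda\subset\Gamma\otimes\Lambda$, and let $\Lambda^+$ be its augmentation ideal. Let $\Phi$ be the quotient Hopf algebra $\Gamma/\Lambda^+\Gamma$. Suppose $M$ is a $\Lambda$-module and a left $\Gamma$-comodule, and that the action $\Lambda\otimes M\to M$ is a comodule map. Then the coaction induces an isomorphism
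$$M\cong\Gamma\,\square_\Phi\,(M/\Lambda^+M).$$
\end{theorem}

Takeuchi proves this when $\Gamma$ is faithfully flat over $\Lambda$. Flatness holds by \cite{MW}, and for connected graded algebras it implies freeness.

By the thick subcategory theorem \cite{HS}, finite $p$-local spectra of the same type have the same Bousfield class. Let $T(n)$ be the telescope of a $v_n$-self map of $F(n)$. We use the following standard facts \cite{Rav84,Rav92} for $n\geq1$:
$$\langle F(n)\rangle=\langle T(n)\rangle\vee\langle F(n+1)\rangle,\qquad\langle k(n)\rangle=\langle K(n)\rangle\vee\langle H\mF_p\rangle,$$
and $\langle T(n)\wedge F(n)\rangle=\langle T(n)\rangle\geq\langle K(n)\rangle$. Moreover $T(n)$ annihilates $H\mZ$, the $K(j)$ with $j\neq n$, and the $F(j)$ with $j>n$.

\begin{theorem}[\cite{Mah,Mil,BHLS}]\label{thm:telconj}
At every prime, $\langle T(1)\rangle=\langle K(1)\rangle$, and $\langle T(n)\rangle\neq\langle K(n)\rangle$ for $n\geq2$.
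\end{theorem}

\begin{theorem}[Kuhn \cite{Kuh}]\label{thm:kuhn}
Let $n\geq1$. If $E$ is a sufficiently highly connected spectrum with $T(i)_*E=0$ for $1\leq i<n$, then
$$L_{T(n)}\Sigma^\infty\Omega^\infty E\simeq L_{T(n)}\bigvee_{r\geq1}(E^{\wedge r})_{h\Sigma_r}.$$
The required connectivity depends only on $n$ and $p$.
\end{theorem}

\section{Dimension-theoretic preliminaries}\label{sec:prelim}

The first two lemmas of this section go back to Dranishnikov \cite{Dr90,Dr01}, and the third is a case of the product theorem of Dranishnikov and Dydak \cite{DD}. We include proofs of the forms we need.

For a compact pair $(X,A)$, let $D(X,A)$ be the filtered homotopy colimit, over finite open covers, of the Spanier--Whitehead duals of the pairs of nerves. Then
$$E^m(X,A)=\pi_{-m}\big(D(X,A)\wedge E\big)=[X/A,\ul E_m]_*.$$
This theory is continuous and has Mayer--Vietoris sequences for closed subsets. By definition, $\dim_EX\leq m$ if and only if $D(X,A)\wedge E$ is $(-m)$-connective for all closed $A$. In particular, $\dim_\mS X\leq\dim X$.

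\begin{lemma}\label{lem:dichotomy}
Let $E$ be connective. Then $\dim_EX\leq\dim_\mS X$. If $\dim_EX$ is finite, then $\dim_EX\leq\dim_\mZ X$. If $\pi_0E\cong\mZ$, then $\dim_EX\geq\dim_\mZ X$.
\end{lemma}

\begin{proof}
Smashing with a connective spectrum does not lower connectivity. This proves the first claim, and shows that $\dim_{E\wedge H\mZ}X$ is at most both $\dim_EX$ and $\dim_\mZ X$. If $\dim_EX$ is finite, each $D(X,A)\wedge E$ is bounded below, and the Hurewicz theorem gives $\dim_EX=\dim_{E\wedge H\mZ}X$. If $\pi_0E\cong\mZ$, then $H\mZ$ is a retract of $E\wedge H\mZ$.
\end{proof}

CW complexes are absolute neighborhood extensors for compacta. Hence a map to a CW complex $L$ extends as soon as it extends up to homotopy, and the condition $L\in AE(X)$ depends only on the homotopy type of $L$. The condition passes to closed subsets of $X$ and to retracts of $L$.

\begin{lemma}\label{lem:AE}
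Let $E$ be connective and $m\geq1$. Then $\dim_EX\leq m$ if and only if $\ul E_m\in AE(X)$.
\end{lemma}

\begin{proof}
If $\dim_EX\leq m$, then $E^m(X)\to E^m(A)$ is onto for every closed $A$, so $\ul E_m\in AE(X)$.

Conversely, suppose for some $j\geq m$ that all restriction maps in $E^j$ between closed subsets of $X$ are onto. This holds for $j=m$ if $\ul E_m\in AE(X)$. By Mayer--Vietoris, the map
$$E^{j+1}(B_1\cup B_2)\to E^{j+1}(B_1)\oplus E^{j+1}(B_2)$$
is injective for closed $B_1$ and $B_2$. Since $E^{j+1}(pt)=0$, a class in $E^{j+1}(B)$ vanishes on a closed neighborhood of each point of $B$. By compactness, $E^{j+1}(B)=0$ for all closed $B$. Thus the supposition holds for $j+1$, and the exact sequence of the pair gives $E^{j+1}(X,A)=0$. The lemma follows by induction on $j$.
\end{proof}

\begin{lemma}\label{lem:susp}
If $L$ is a pointed CW complex and $L\in AE(X)$, then $\Sigma L\in AE(X\times I)$. Consequently $\dim_{\Sigma^\infty L}X\leq0$.
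\end{lemma}

\begin{proof}
Write $\Sigma L$ as the unreduced suspension, with suspension coordinate $u\in[-1,1]$. Let $f:A\to\Sigma L$ be defined on a closed subset of $X\times I$. Put $A_+=f^{-1}\{u\geq1/2\}$ and $A_-=f^{-1}\{u\leq-1/2\}$. Cover $A_+$ by finitely many open sets
$$\{(x,t):\operatorname{dist}(x,x_0)+|t-t_0|<\epsilon\}$$
whose closures miss $A_-$. Let $U$ be their union, and let $B$ be the frontier of $U$.

The frontier of each of these sets lies in the union of two graphs of continuous functions defined on closed subsets of $X$. So $B$ is a finite union of closed sets, each of which embeds in $X$. Extending over one of these sets at a time shows that $L\in AE(B)$.

Since $B$ misses $A_\pm$, we may extend $f|_{A\cap B}$ to a map $B\to L\times[-1/2,1/2]$. The resulting map on $A\cup B$ extends over $\overline U$ with values in the cone $\{u\geq-1/2\}$, and over the complement of $U$ with values in the cone $\{u\leq1/2\}$. This proves the first claim.

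By induction, $\Sigma^jL\in AE(X\times I^j)$. For $i\geq1$, a class in $(\Sigma^\infty L)^i(X,A)$ is represented, for some $j$, by a map $X\times I^j\to\Sigma^{i+j}L$ that sends $A\times I^j\cup X\times\partial I^j$ to the base point. Finding a null homotopy is an extension problem on $X\times I^{j+1}$. This space is a closed subset of $X\times I^{i+j}$, so the problem has a solution.
\end{proof}

\section{Constructions of spectra and of compacta}\label{sec:constr}

\subsection{The spectrum of a compactum}

\begin{construction}
Let $X$ be a compactum with $d=\dim_\mZ X<\infty$. For closed $A\subset X$, define a fiber sequence
$$N(X,A)\to D(X,A)\to\widehat D(X,A):=\holim_kD(X,A)\wedge\tau_{\leq k}\mS,$$
and set $N_X=\bigvee_AN(X,A)$.
\end{construction}

\begin{proposition}\label{prop:N}
Let $X$ and $d$ be as above.
\begin{itemize}
\item[(1)] $\widehat D(X,A)$ is $(-d)$-connective, and $N_X$ annihilates every spectrum that is bounded above.
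\item[(2)] For connective $E$, we have $\dim_EX<\infty$ if and only if $N_X\wedge E\simeq0$.
\item[(3)] If $E$ is connective and $N_X\wedge E\simeq0$, then $N_X\wedge\ul E_m\simeq0$ for all $m\geq\max(d,1)$.
\end{itemize}
\end{proposition}

\begin{proof}
We drop $(X,A)$ from the notation. The $k$-th layer of the tower defining $\widehat D$ is $D\wedge\Sigma^kH(\pi_k\mS)$. It is $(k-d)$-connective, since an Eilenberg--MacLane spectrum is the smash product of $H\mZ$ with a Moore spectrum. So the tower is eventually constant on each homotopy group. It follows that $\widehat D$ is $(-d)$-connective, and that the fiber $G_k$ of $\widehat D\to D\wedge\tau_{\leq k}\mS$ is $(k+1-d)$-connective.

Now $N$ is the fiber of a map $D\wedge\tau_{>k}\mS\to G_k$. After smashing with $H\mZ$, both terms are $(k+1-d)$-connective. As $k$ is arbitrary, $N\wedge H\mZ\simeq0$. A spectrum that is bounded above is a filtered colimit of finite extensions of Eilenberg--MacLane spectra, which proves (1).

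If $N_X\wedge E\simeq0$, then each $D\wedge E\simeq\widehat D\wedge E$ is $(-d)$-connective, so $\dim_EX\leq d$. If $\dim_EX$ is finite, then each $N\wedge E$ is bounded below. It has trivial integral homology, so it is contractible. This proves (2).

In (3) we have $\dim_EX\leq m$, so $\ul E_m\in AE(X)$ by Lemma \ref{lem:AE}. By Lemma \ref{lem:susp}, the dimension of $X$ with respect to $\Sigma^\infty\ul E_m$ is finite. Now apply (2) to this spectrum.
\end{proof}

\subsection{Compacta from homology theories}

\begin{proposition}\label{prop:realize}
Let $h$ and $F$ be spectra with $h\wedge F\not\simeq0$, and let $L$ be a countable pointed CW complex with $h\wedge L\simeq0$. For every $r$, there is a compactum $X$ with $L\in AE(X)$ and $\dim_FX\geq r$.
\end{proposition}

\begin{proof}
We may take $L$ to be a countable simplicial complex.

We first solve a single extension problem. Let $P$ be a compact polyhedron and $z\in h_*(P)$. Let $f:Q\to L$ be a PL map on a subpolyhedron. Extend $f$ to a PL map on a regular neighborhood $U$ of $Q$, and let $B$ be the closure of $P\setminus U$. Put
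$$Y=\operatorname{graph}(f)\cup(B\times L)\subset P\times L.$$
The projection $Y\to P$ sends the two pieces and their intersection to $U$, $B$, and $U\cap B$ by $h_*$-isomorphisms. Hence it is an $h_*$-isomorphism. So $z$ lifts to a class on the compact polyhedron
$$P'=\operatorname{graph}(f)\cup(B\times L_0)$$
for some finite subcomplex $L_0\supset f(U)$. Since $B$ misses $Q$, the projection $P'\to L$ extends the pullback of $f|_Q$.

Next we choose the initial polyhedron. Let $\alpha\in\pi_j(h\wedge F)$ be nonzero. It is the image of a class $\alpha_0\in\pi_j(h_0\wedge F)$ for some map $h_0\to h$ from a finite spectrum. For large $t$ with $t-j\geq r$, choose a compact polyhedron $P_0$ whose suspension spectrum is the $t$-fold suspension of the dual of $h_0$. Then $h_0\to h$ and $\alpha_0$ define classes $z_0\in h_t(P_0)$ and $y\in F^{t-j}(P_0)$ with Kronecker product $\langle y,z_0\rangle=\alpha$.

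We now build PL maps $P_0\leftarrow P_1\leftarrow\cdots$ and compatible classes $z_i\in h_t(P_i)$. When $P_i$ has been constructed, fix a triangulation of it. List the countably many simplicial maps to $L$ from subcomplexes of its iterated barycentric subdivisions. By a diagonal enumeration, we arrange that each listed map is pulled back to some $P_l$, and that $P_{l+1}\to P_l$ is the construction above for this pullback.

Let $X=\varprojlim P_i$. By continuity and simplicial approximation, any map from a closed subset of $X$ to $L$ is homotopic to the restriction of the pullback of a listed map. Hence $L\in AE(X)$. The pullback of $y$ to $P_i$ pairs with $z_i$ to give $\alpha$. It is therefore nonzero in $F^{t-j}(X)=\varinjlim F^{t-j}(P_i)$.
\end{proof}

\subsection{Comparison of dimension functions}

\begin{theorem}\label{thm:compare}
Let $E$ and $F$ be connective spectra with $\pi_*E$ countable, and let $m\geq1$. The following are equivalent.
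\begin{itemize}
\item[(1)] Every compactum with $\dim_\mZ X\leq m$ and $\dim_EX\leq m$ has $\dim_FX\leq m$.
\item[(2)] Every spectrum $h$ with $h\wedge K(\mZ,m)\simeq0$ and $h\wedge\ul E_m\simeq0$ has $h\wedge F\simeq0$.
\end{itemize}
Any counterexample to \textup{(1)} has $\dim_FX=\infty$.
\end{theorem}

\begin{proof}
The last sentence follows from Lemma \ref{lem:dichotomy}. Assume (2), and let $X$ satisfy the hypotheses of (1). By Proposition \ref{prop:N}, the spectrum $N_X$ annihilates $K(\mZ,m)$ and $\ul E_m$. So it annihilates $F$, and $\dim_FX$ is finite. This proves (1).

Suppose $h$ violates (2). The space $L=K(\mZ,m)\times\ul E_m$ has the homotopy type of a countable complex. It splits stably as the wedge of its two factors and their smash product, so $h\wedge L\simeq0$. Proposition \ref{prop:realize} gives a compactum with $L\in AE(X)$ and $\dim_FX>m$. Both factors of $L$ are then in $AE(X)$, so $X$ violates (1) by Lemma \ref{lem:AE}.
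\end{proof}

\begin{cor}\label{cor:separate}
Let $n\geq1$. Let $E$ and $F$ be connective, with $\pi_*E$ countable and $T(i)_*E=0$ for $1\leq i<n$. Suppose some spectrum $h=h'\wedge T(n)$ annihilates $E$ but not $F$. Then there is a compactum with $\dim_\mZ X$ and $\dim_EX$ finite and $\dim_FX=\infty$.
\end{cor}

\begin{proof}
The spectrum $h$ annihilates the extended powers of $\Sigma^mE$ and of $\Sigma^mH\mZ$, and every $T(n)_*$-equivalence is an $h_*$-equivalence. By Theorem \ref{thm:kuhn}, $h$ annihilates $\ul E_m$ and $K(\mZ,m)$ for large $m$. Now apply Theorem \ref{thm:compare}.
\end{proof}

\section{Wilson spaces and stable cohomotopy dimension}\label{sec:main}

Fix a prime $p$ and an integer $k\geq2$. Let $T=(\CP^\infty)^k$, with canonical line bundles $\lambda_1,\ldots,\lambda_k$ and first Chern classes $x_1,\ldots,x_k$. Choose the ring map $MU\to ku$ for which the Bott element times the orientation class is $\lambda-1$. Consider the composite
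$$T\xrightarrow{\ \circ\ }\ul{MU}_{2k}\longrightarrow\ul{ku}_{2k}\longrightarrow BU.$$
The first map is the $\circ$-product of $k$ copies of the orientation, and the last is multiplication by the $k$-th power of the Bott element. The last two maps are infinite loop maps. The composite classifies
$$\zeta=(\lambda_1-1)\cdots(\lambda_k-1).$$

\subsection{From $ku$ to $MU$}

Let $s_j\in H^{2j}(BU;\mZ)$ be the additive class with $s_j(\lambda)=c_1(\lambda)^j$ for line bundles $\lambda$.

\begin{lemma}\label{lem:newton}
For $i\geq k$, the class $s_{p^i-1}(\zeta)$ is nonzero modulo $p$.
\end{lemma}

\begin{proof}
We have
$$s_j(\zeta)=\sum_{S\subset\{1,\ldots,k\}}(-1)^{k-|S|}\Big(\sum_{a\in S}x_a\Big)^j.$$
This is the sum of those terms of $(x_1+\cdots+x_k)^j$ that involve every variable. For $j=p^i-1$, the monomial
$$x_1^{p-1}x_2^{(p-1)p}\cdots x_{k-1}^{(p-1)p^{k-2}}x_k^{p^i-p^{k-1}}$$
involves every variable. By Lucas's theorem, its coefficient is $1$ modulo $p$.
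\end{proof}

\begin{proposition}\label{prop:retract}
A suspension of $MU_{(p)}$ is a retract of $MU_{(p)}\wedge\ul{ku}_{2k}$.
\end{proposition}

\begin{proof}
Let $j=p^k-1$. Choose $z\in H_{2j}(T;\mZ)$ such that $c=\langle s_j(\zeta),z\rangle$ is prime to $p$. As $T$ and $BU$ have even cells, $z$ and $s_j$ lift to reduced $MU$-homology and $MU$-cohomology. The lifts give $MU$-module maps
$$\Sigma^{2j}MU\to MU\wedge T\to MU\wedge\ul{ku}_{2k}\to MU\wedge BU\to\Sigma^{2j}MU.$$
The composite is multiplication by $c\in\pi_0MU=\mZ$, so it is a $p$-local equivalence.
\end{proof}

\subsection{From $MU$ to the sphere}

Let $R$ be the $p$-localized Thom spectrum of $\ul{MU}_{2k}\to BU$. It is a commutative ring spectrum. By Theorem \ref{thm:wilson}, it has even cells and finite type. So $H=H_*(R;\mF_p)$ is a connected commutative $\Gamma$-comodule algebra.

The Thom class $U$ induces a map of comodule algebras $\theta:H\to\Gamma$, dual to the map $a\mapsto aU$. Let $\Lambda$ be its image. Then $\Delta\Lambda\subset\Gamma\otimes\Lambda$, and we put $\Phi=\Gamma/\Lambda^+\Gamma$.

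\begin{lemma}\label{lem:finite}
The Hopf algebra $\Phi$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $q_i\in\cP$ be the primitive dual to $\xi_i$. It is a derivation that takes a first Chern class $x$ to $x^{p^i}$. By the splitting principle, $q_iU=s_{p^i-1}U$. For $i\geq k$, this class is nonzero in $H^*(R;\mF_p)$ by Lemma \ref{lem:newton}. Thus $\Lambda$ contains an element of degree $2p^i-2$ that is indecomposable in $\Gamma$.

It follows that for $i\geq k$, the image of $\xi_i$ in $\Phi$ is a polynomial without constant term in $\xi_1,\ldots,\xi_{i-1}$. In particular, $\Phi$ is a finitely generated algebra.

The $\overline\mF_p$-points of $\operatorname{Spec}\Gamma$ form the group of series
$$g=1+g_1\phi+g_2\phi^2+\cdots,\qquad\phi c=c^p\phi,$$
where $g_i$ is the value of $\xi_i$. For $g\neq1$, let $\nu(g)$ be the least $i$ with $g_i\neq0$. The points of $\operatorname{Spec}\Phi$ form a subgroup, and by the previous paragraph every $g\neq1$ in it has $\nu(g)<k$. But $g^{p^s}=1+(g-1)^{p^s}$, so $\nu(g^{p^s})=p^s\nu(g)$ for all $s$. Hence the subgroup is trivial. By the Nullstellensatz, $\Phi$ is finite dimensional.
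\end{proof}

\begin{proposition}\label{prop:wood}
There is a nontrivial finite $p$-local spectrum $C$ with even cells such that $R\wedge C$ is a wedge of suspensions of $BP$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:finite} and Theorem \ref{thm:smith}, we can choose $C$ so that $V=H_*(C;\mF_p)$ is a cofree $\Phi$-comodule. Let $J=\ker\theta$, which is both an ideal and a subcomodule of $H$. Filter $H\otimes V$ by the subcomodules $J^s\otimes V$. This filtration is finite in each degree.

Each quotient $M_s=(J^s/J^{s+1})\otimes V$ is a module over $\Lambda=H/J$, compatibly with the coaction. The $\Phi$-comodule $M_s/\Lambda^+M_s$ is the tensor product of a comodule with $V$, so it is cofree. By Theorem \ref{thm:tak}, $M_s$ is cofree over $\Gamma$. Dually, $H^*(R\wedge C;\mF_p)$ has an exhaustive increasing filtration whose quotients are free over $\cP$. So it is itself free over $\cP$.

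Since $R\wedge C$ has even cells, the elements of a $\cP$-basis lift to $BP$-cohomology. The lifts define a map from $R\wedge C$ to a wedge of suspensions of $BP$ of finite type. It is an isomorphism in mod $p$ cohomology between bounded below $p$-local spectra of finite type, so it is an equivalence.
\end{proof}

\begin{theorem}\label{thm:vanish}
Let $X$ be a compactum with $d=\dim_\mZ X<\infty$. If $K(1)\wedge N_X\simeq0$ at the prime $p$, then $(N_X)_{(p)}\simeq0$.
\end{theorem}

\begin{proof}
Write $N=(N_X)_{(p)}$, and choose $k\geq2$ with $2k-1\geq d$. For connective $E$ and $m\geq2$, the $m$-th space of $E_{(p)}$ is the $p$-localization of $\ul E_m$. So Proposition \ref{prop:N}(3), applied to $E_{(p)}$, shows that
$$N\wedge E\simeq0\quad\Longrightarrow\quad N\wedge\ul E_m\simeq0\text{ for }m\geq2k-1.\eqno(*)$$

The spectrum $KU/p$ is a wedge of suspensions of $K(1)$, and $N$ is rationally trivial by Proposition \ref{prop:N}(1). Hence $N\wedge KU\simeq0$. Since $N$ annihilates $\tau_{<0}KU$, we obtain $N\wedge ku\simeq0$. By $(*)$ we have $N\wedge\ul{ku}_{2k}\simeq0$, and Proposition \ref{prop:retract} gives $N\wedge MU\simeq0$. In particular, $N\wedge BP\simeq0$.

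Applying $(*)$ again gives $N\wedge G\simeq0$, where $G=\ul{MU}_{2k-1}=\Omega\,\ul{MU}_{2k}$. The Thom spectrum $R$ is the homotopy orbit spectrum of an action of $G$ on $\mS_{(p)}$ \cite{ABGHR}. Its bar filtration begins with $\mS_{(p)}$, and the remaining quotients are $\mS_{(p)}\wedge\Sigma^sG^{\wedge s}$ for $s\geq1$. Therefore $N\simeq N\wedge R$.

With $C$ as in Proposition \ref{prop:wood}, we conclude that
$$N\wedge C\simeq N\wedge R\wedge C\simeq0.$$
The complex $C$ is nontrivial and has even cells, so it has type $0$. By the thick subcategory theorem, $N\simeq0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $E$ be a connective spectrum with $\pi_0E\cong\mZ$. Then $\dim_EX=\dim_\mS X$ for every compactum $X$ if and only if $K(1)_*E\neq0$ at every prime.
\end{theorem}

\begin{proof}
Suppose $K(1)_*E\neq0$ at every prime. By Lemma \ref{lem:dichotomy}, it suffices to show that $\dim_\mS X$ is finite whenever $\dim_EX$ is. In that case $\dim_\mZ X$ is finite and $N_X\wedge E\simeq0$. At each prime, $K(1)\wedge E$ is a nonzero wedge of suspensions of $K(1)$, so $K(1)\wedge N_X\simeq0$. Theorem \ref{thm:vanish} gives $N_X\simeq0$, and so $\dim_\mS X$ is finite.

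Suppose instead that $K(1)_*E=0$ at some prime $p$. The spectrum $T(1)$ annihilates $\mS[1/p]\vee F(2)$ but not $\mS$. By Corollary \ref{cor:separate} with $n=1$, there is a compactum $X$ with $\dim_\mZ X<\infty$ and $\dim_\mS X=\infty$, such that $N_X$ annihilates $\mS[1/p]$ and $F(2)$. By Theorem \ref{thm:telconj}, $E$ annihilates $T(1)$. Since
$$\langle\mS\rangle=\langle\mS[1/p]\rangle\vee\langle T(1)\rangle\vee\langle F(2)\rangle,$$
we have $N_X\wedge E\simeq0$. Thus $\dim_EX$ is finite.
\end{proof}

Say that the Postnikov tower of $E$ \emph{converges on} $X$ if
$$D(X,A)\wedge E\to\holim_kD(X,A)\wedge\tau_{\leq k}E$$
is an equivalence for all closed $A$. The tower on the right gives the Atiyah--Hirzebruch spectral sequence, so this is the condition that the spectral sequence compute $E^*(X,A)$.

\begin{theorem}\label{thm:VB}
For a compactum $X$ with $\dim_\mZ X<\infty$, the following are equivalent.
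\begin{itemize}
\item[(1)] $\dim_\mS X<\infty$.
\item[(2)] The Postnikov tower of $KU$ converges on $X$.
\item[(3)] The Postnikov tower of every spectrum converges on $X$.
\end{itemize}
If $f:Y\to X$ is an acyclic map of compacta with $\dim Y<\infty$, then $\dim_\mZ X<\infty$, and these conditions are also equivalent to each of the following.
\begin{itemize}
\item[(4)] $f^*:KU^*(X,A)\to KU^*(Y,f^{-1}A)$ is an isomorphism for all closed $A$.
\item[(5)] $f^*:E^*(X,A)\to E^*(Y,f^{-1}A)$ is an isomorphism for all closed $A$ and all $E$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:N}(1), we have $D\wedge\tau_{\leq k}E\simeq\widehat D\wedge\tau_{\leq k}E$. Since $\widehat D$ is bounded below, the limit over $k$ is $\widehat D\wedge E$. So the Postnikov tower of $E$ converges on $X$ exactly when $N_X\wedge E\simeq0$. Thus (1) and (3) both say that $N_X\simeq0$. Condition (2) says that $N_X\wedge KU\simeq0$, which is equivalent to this by Theorem \ref{thm:vanish}.

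For an acyclic map, the classical Vietoris--Begle theorem says that $D(X,A)\to D(Y,f^{-1}A)$ is an equivalence after smashing with $H\mZ$. So $\dim_\mZ X\leq\dim Y$, and the map induces an equivalence on $\widehat D$. Also $N_Y\simeq0$, because $\dim_\mS Y\leq\dim Y$. Hence the fiber of $D(X,A)\to D(Y,f^{-1}A)$ is $N(X,A)$. It follows that (4) says $N_X\wedge KU\simeq0$ and (5) says $N_X\simeq0$.
\end{proof}

\section{Examples and higher heights}\label{sec:examples}

\begin{example}
The spectra $ku$, $ko$, $MU$, $MSpin$, and $tmf$ have nonzero $K(1)$-homology at every prime. They all define the stable cohomotopy dimension. Oriented cobordism does not, since $MSO_{(2)}$ is a wedge of Eilenberg--MacLane spectra.
\end{example}

\begin{example}
If $\dim_\mZ X\leq2$, then $N_X\wedge\CP^\infty\simeq0$ by Proposition \ref{prop:N}(3). Since $K(1)\wedge\CP^\infty\not\simeq0$ at every prime, all the conditions of Theorem \ref{thm:VB} hold. The bound $2$ is sharp. Indeed, $K(\mZ,3)$ is $K(1)$-acyclic \cite{AH}, and Theorem \ref{thm:compare} then gives a compactum with $\dim_\mZ X\leq3$ and $\dim_\mS X=\infty$, as in Dranishnikov's example.
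\end{example}

Theorem \ref{thm:vanish} shows that finiteness of $\dim_{k(1)}X$ implies finiteness of $\dim_{F(1)}X$ when $\dim_\mZ X<\infty$. This fails at every higher height, even if we also assume finite dimension with respect to $F(n+1)$.

\begin{theorem}\label{thm:tel}
Let $p$ be a prime and $n\geq1$. The following are equivalent.
\begin{itemize}
\item[(1)] Every compactum for which $\dim_\mZ X$, $\dim_{k(n)}X$, and $\dim_{F(n+1)}X$ are finite has $\dim_{F(n)}X<\infty$.
\item[(2)] $\langle T(n)\rangle=\langle K(n)\rangle$.
\end{itemize}
Hence \textup{(1)} is false for all $n\geq2$.
\end{theorem}

\begin{proof}
Assume (2), and let $X$ satisfy the hypotheses of (1). Then $N_X$ annihilates $k(n)$, hence $K(n)$, hence $T(n)$. It also annihilates $F(n+1)$, so it annihilates $F(n)$. This proves (1).

If (2) fails, there is a $K(n)$-acyclic spectrum $h'$ with $h=h'\wedge T(n)\not\simeq0$. Put $E=k(n)\vee F(n+1)$. By the facts recalled in Section \ref{sec:classical}, we have $T(i)_*E=0$ for $1\leq i<n$, and $h$ annihilates $E$ but not $F(n)$. Corollary \ref{cor:separate} gives a counterexample to (1). The last assertion follows from Theorem \ref{thm:telconj}.
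\end{proof}

\section{Related questions}

\subsection{Bousfield classes of infinite loop spaces}
Theorem \ref{thm:compare} reduces the comparison problem to the classes $\langle\Sigma^\infty\ul E_m\rangle$. We have not computed these classes when $E$ is $K(1)$-acyclic, and Theorem \ref{thm:tel} shows that Morava $K$-theories do not control the answer. For example, does $T(n)\wedge N_X\simeq0$ imply $T(n+1)\wedge N_X\simeq0$ for $n\geq2$? Theorem \ref{thm:vanish} gives this for $n=1$. The question is related to finding a telescopic version of Bousfield's theorem that $K(n+1)$-acyclic spaces are $K(n)$-acyclic \cite{Bou}.

\subsection{Noncompact spaces}
We used compactness to write $E^*(X,A)$ as the homotopy of a smash product. This description is not available for general metrizable spaces. It would be interesting to know whether $\dim_\mS$ and $\dim_{ku}$ agree for them as well.

\end{document}
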